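\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SW}{\mathrm{SW}}

\title{Kirby-Thompson invariants of exotic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Kirby-Thompson invariant is unbounded on topologically unknotted surfaces in $S^4$ of fixed genus and fixed bridge number. The proof rests on a finiteness theorem: the surfaces with bounded bridge number and bounded Kirby-Thompson invariant all come from finitely many by twisting along fixed tori. This yields lower bounds for the invariant in terms of the Seiberg-Witten invariants of branched covers.
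\end{abstract}

\section{Introduction}

A \textbf{bridge splitting} cuts a link in $S^3$ into two trivial tangles, and each tangle determines a set of vertices in the pants complex of the bridge sphere. Zupan used the distance between these sets to measure the complexity of the link \cite{Zupan}. Pants distance is closely tied to hyperbolic volume \cite{Brock,Zupan}, and both stay bounded when one twists many times about a curve. For volume, the theorem of J{\o}rgensen and Thurston gives a converse: the hyperbolic 3-manifolds with volume below a given bound are Dehn fillings of finitely many manifolds \cite{Thurston}.

In dimension four, the \textbf{bridge trisections} of Meier and Zupan describe a closed surface $F\subset S^4$ by three trivial tangles \cite{MZ}. Following Kirby and Thompson \cite{KT}, Blair, Campisi, Taylor, and Tomova used the pants complex to extract an integer $\Lcal(F)$ from these tangles, and showed that it vanishes only for unknotted surfaces \cite{BCTT}. Lower bounds and exact values were later found in \cite{APTZ,APZ,ABG,Taniguchi}. Those lower bounds are linear in the bridge number and the other numerical parameters of the trisection, so they do not separate irreducible trisections with the same parameters. The problem of making $\Lcal$ large at a fixed bridge number was posed in \cite{APTZ}. Aranda, Pongtanapaisan, and Zhang point out in \cite{APZ} that the definition of $\Lcal$ does not involve the knot group, so that it may carry information of another kind, and they suggest applying it to exotic surfaces. Our main theorem shows that $\Lcal$ can be made arbitrarily large by changing only the smooth knot type.

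\begin{theorem}\label{thm:main}
For every $h\geq 11$ there is an infinite sequence of smooth surfaces in $S^4$ with the following properties.
\begin{enumerate}[(i)]
\item They are all topologically isotopic to the same unknotted $\#^h\RP^2$.
\item They all have the same bridge number.
\item Their $\Lcal$-invariants tend to infinity.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:family}, the surfaces $F_k$ built in Section \ref{sec:surfaces} satisfy (i) and have bounded bridge number, so a subsequence satisfies (ii). Part (iii) is Theorem \ref{thm:unbounded}.
\end{proof}

The surfaces come from Finashin's annulus rim surgery \cite{Finashin,Finashin6}, performed along a membrane of the kind used by Finashin, Kreck, and Viro \cite{FKV}. They are topologically unknotted by a theorem of Conway, Orson, and Powell \cite{COP}. The new point is the lower bound, which has to hold for all minimal bridge trisections of these surfaces at once. We obtain it from an analogue of the J{\o}rgensen--Thurston theorem, in which Dehn filling is replaced by a kind of torus surgery that we call twisting.

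\begin{theorem}\label{thm:finite}
Fix $b$ and $n$. There are finitely many pairs $(F',\mathbb T)$, each consisting of a surface $F'\subset S^4$ and a finite set $\mathbb T$ of disjoint framed tori in its complement, with the following property. If $F$ has a bridge trisection $\Tcal$ with $b(\Tcal)\leq b$ and $\Lcal(\Tcal)\leq n$, then $F$ is obtained from one of the $F'$ by twisting along the corresponding $\mathbb T$.
\end{theorem}

Twisting is needed here: the spun $(2,q)$-torus knots all have bridge number four and $\Lcal=15$ \cite{APZ}. They form a single family, obtained by twisting along the spin of a circle around the twist region.

Theorem \ref{thm:finite} lets gauge theory bound $\Lcal$. For a closed oriented 4-manifold $X$ with $b_1=0$ and $b^+>1$, regard the Seiberg-Witten invariant as the function $\SW_X(\xi)=\sum_{\mathfrak s}\mathrm{sw}(\mathfrak s)e^{\langle c_1(\mathfrak s),\xi\rangle}$ on $H_2(X;\R)$. The number and the size of its coefficients can grow under twisting. The number of its real zeros stays bounded.

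\begin{theorem}\label{thm:SW}
For all $b$, $n$, and $d$ there is an integer $N$ with the following property. Suppose $F$ has a bridge trisection $\Tcal$ with $b(\Tcal)\leq b$ and $\Lcal(\Tcal)\leq n$, and let $X$ be a connected $d$-fold cover of $S^4$ branched along $F$ with $b_1(X)=0$ and $b^+(X)>1$. Then on each line through the origin, $\SW_X$ either vanishes identically or has fewer than $N$ zeros.
\end{theorem}

Theorem \ref{thm:main} uses a version of this for $b^+=1$. The gauge-theoretic inputs are the adjunction inequality and Taubes's gluing formula \cite{Taubes}. The idea that twisting constrains a polynomial invariant appears, for Alexander polynomials of classical links, in work of Silver and Williams \cite{SilverWilliams}. Our proofs pass to subsequences, so they give no explicit value of $N$ and no growth rate for $\Lcal$. They do not apply to the dual curve invariant $\Lcal^*$ of \cite{APZ}.

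Section \ref{sec:surfaces} reviews bridge trisections and constructs the exotic surfaces. Section \ref{sec:KT} recalls the $\Lcal$-invariant and describes short paths in the pants complex. Section \ref{sec:twisting} proves Theorem \ref{thm:finite}. Section \ref{sec:estimates} proves Theorem \ref{thm:SW} and the lower bound in Theorem \ref{thm:main}. Section \ref{sec:closed} gives the corresponding results for closed 4-manifolds.

\section{Knotted surfaces in $S^4$}\label{sec:surfaces}

Everything is smooth unless we say otherwise. Surfaces in $S^4$ are closed, and may be disconnected or nonorientable. A \textbf{trivial tangle} is a collection of boundary-parallel arcs in a 3-ball, and a \textbf{trivial disk system} is a collection of boundary-parallel disks in a 4-ball.

\begin{definition}[\cite{MZ}]
A \textbf{bridge trisection} $\Tcal$ of $F$ is a decomposition of $(S^4,F)$ into three trivial disk systems that meet pairwise in trivial tangles $(B_i,T_i)$, $i\in\Z/3$, and whose common intersection is a sphere $\Sigma$ with $2b$ punctures. We write $b(\Tcal)=b$. The \textbf{bridge number} $b(F)$ is the least value of $b(\Tcal)$. The union of the three tangles is the \textbf{spine}.
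\end{definition}

Let $G$ be a properly embedded surface in a compact 4-manifold $W$, and suppose each component of $(\partial W,\partial G)$ is an unlink in $S^3$. The \textbf{closure} of $(W,G)$ is the result of attaching a trivial disk system to each boundary component. It is unique up to diffeomorphism, because diffeomorphisms of $S^3$ extend over $B^4$ and an unlink bounds a unique trivial disk system (see \cite[Section 2]{MZ}). For instance, $(S^4,F)$ is the closure of a regular neighborhood of the spine of $\Tcal$.

\subsection{New surfaces from old}

A \textbf{framed torus} in a 4-manifold is an embedding of $S^1\times D^2\times S^1$. The \textbf{$n$-twist} along it removes the image and glues it back by the map $(x,u,v)\mapsto(x,u,u^nv)$ of $S^1\times\partial D^2\times S^1$. Let $\mathbb T$ be a finite set of disjoint framed tori in $S^4-F'$. If some twists along these tori turn $(S^4,F')$ into a pair diffeomorphic to $(S^4,F)$, we say that $F$ is obtained from $F'$ by \textbf{twisting along $\mathbb T$}.

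We also need a second operation. Suppose $S^1\times D^2\times[-1,1]$ is embedded in $S^4$ and meets $F$ in $S^1\times\mathbf p\times[-1,1]$, where $\mathbf p$ is a finite set. For a braid $\beta\subset D^2\times[-1,1]$ with endpoints $\mathbf p\times\{\pm1\}$, let $F_\beta$ be the surface obtained by replacing this part of $F$ with $S^1\times\beta$.

\begin{lemma}\label{lem:braid}
The bridge number of $F_\beta$ is bounded independently of $\beta$.
\end{lemma}
\begin{proof}
View $S^4$ as $S^3\times\R$ with two points added, and call the second coordinate time. All circles in $S^4$ are isotopic, and both framings of a circle in $S^3\times\{0\}$ come from framings in $S^3$. So we may assume that $V=S^1\times D^2$ lies in $S^3$ and that the factor $[-1,1]$ is time. Push the minima of $F$ to negative time and the maxima to positive time, along monotone arcs missing $F$ and $V\times[-1,1]$. Then $F$ is described by its cross-section $L_0$ at time zero and two sets of bands $v_-$ and $v_+$ whose resolutions $L_0[v_\pm]$ are unlinks \cite{KSS}. The surface $F_\beta$ is described by $L_0$, $v_-$, and $(\mathrm{id}\times\phi)(v_+)$. Here $\phi$ is a diffeomorphism of $(D^2,\mathbf p)$ that fixes $\partial D^2$ and corresponds to $\beta$, and $\mathrm{id}\times\phi$ is extended by the identity outside $V$.

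The two sets of bands can be isotoped independently. Push each off a meridian disk of $V$ and then move it in the $S^1$ direction, so that $v_\pm\cap V\subset I_\pm\times D^2$ for disjoint arcs $I_\pm\subset S^1$. By general position, $v_+$ and $v_-$ are then disjoint. Choose diffeomorphisms $\phi_x$ of $D^2$ rel boundary, for $x\in S^1$, equal to $\phi$ on $I_+$ and to the identity on $I_-$. The inverse of $(x,y)\mapsto(x,\phi_x(y))$ fixes $v_-$ and carries $(\mathrm{id}\times\phi)(v_+)$ to $v_+$. It changes $L_0$ by inserting braids in the two boxes that make up $V-((I_+\cup I_-)\times D^2)$. Let $L=L_0[v_-]$, and let $v$ consist of $v_+$ and the bands dual to $v_-$. We have shown that every $F_\beta$ has a banded unlink diagram obtained from the fixed diagram $(L,v)$ by inserting braids in two boxes that miss the bands.

Take the standard height function on $S^3$, with equator $\Sigma$. Isotope $(L,v)$ so that the boxes lie above $\Sigma$ with vertical strands, and each band lies in a small ball in the following position. The two arcs of $L$ in the ball each have one minimum, just below $\Sigma$. The band is given by a surface-framed arc in $\Sigma$ joining an endpoint of the shadow of one minimum to an endpoint of the shadow of the other. Push all other minima below $\Sigma$ and all maxima above it, along monotone arcs missing $L$, the boxes, and the balls. Now $\Sigma$ is a bridge sphere, and the remaining lower arcs have shadows outside the balls. So the lower shadows and the cores of the bands form a disjoint union of embedded arcs. This is a banded bridge splitting, and by \cite[Lemma 3.2]{MZ} it gives a bridge trisection with the same number of bridges. Inserting braids in the boxes creates no critical points and changes nothing on or below $\Sigma$. So the same bound holds for every $F_\beta$.
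\end{proof}

\subsection{A family of exotic surfaces}

\textbf{Notation.} The index $k$ runs through the positive integers congruent to $1$ modulo $3$. Let $J_k$ be the knot obtained by closing the 3-braid $(\sigma_1\sigma_2^{-1})^k$, and let $K_k$ be the connected sum of $J_k$ and its reverse.

\begin{lemma}\label{lem:knots}
The knot $K_k$ is fibered of genus $2k-2$, and its Alexander polynomial has at least $k/3-1$ distinct positive real roots.
\end{lemma}
\begin{proof}
The braid is homogeneous, so $J_k$ is fibered \cite{Stallings}. The reduced Burau matrix $A$ of $\sigma_1\sigma_2^{-1}$ has determinant $1$ and trace $1-t-t^{-1}$. Hence, up to units,
\[
\Delta_{J_k}(t)=\frac{\det(I-A^k)}{1+t+t^2}=\prod_{j=1}^{k-1}\left(t+t^{-1}-1+2\cos\frac{2\pi j}{k}\right).
\]
So $J_k$ has genus $k-1$. Each $j$ with $k/3<j\leq k/2$ contributes two positive roots, and these roots are all distinct. Finally, $\Delta_{K_k}=\Delta_{J_k}^2$.
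\end{proof}

Fix $h\geq11$. Let $C\subset\CP^2$ be a smooth real cubic whose real part has two components. Three real lines through a point inside the oval meet $C$ in nine distinct real points. Blowing these up gives the rational elliptic surface $E(1)$, with a real elliptic fibration in which the proper transform $\Theta_0$ of $C$ is a regular fiber. Blow up $h-10$ more real points away from $\Theta_0$. Call the result $X_0$, and let $\epsilon_1,\dots,\epsilon_{h-10}$ be the new exceptional classes.

Complex conjugation on $X_0$ has fixed set $X_\R\cong\#^h\RP^2$. The quotient of $\CP^2$ by conjugation is $S^4$ \cite{Kuiper}, and blowing up a real point is an equivariant connected sum. So the quotient of $X_0$ is also $S^4$. Let $F_0\subset S^4$ be the image of $X_\R$.

The fibration identifies a neighborhood of $\Theta_0$ with $S^1\times S^1\times D^2$ so that conjugation is $(x,y,w)\mapsto(x,\bar y,\bar w)$. The quotient of this neighborhood is $S^1\times D\times I$, where $D$ is a disk and $I$ is the real direction of $w$. It meets $F_0$ in $S^1\times\{p,q\}\times I$ for two points $p,q\in D$. Choose a smaller disk $D'\subset D$ containing $p$ and $q$. Tie the tube $D'\times I$ into the knot $J_k$ with the zero framing, and let $\tau_k\subset D\times I$ be the image of $\{p,q\}\times I$. Define $F_k$ by replacing $S^1\times\{p,q\}\times I$ with $S^1\times\tau_k$. This is the annulus rim surgery of \cite{Finashin}, and the arguments for (i) and (ii) below are adapted from that paper.

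\begin{proposition}\label{prop:family}
The following hold.
\begin{enumerate}[(i)]
\item The double cover $X_k$ of $S^4$ branched along $F_k$ is the result of Fintushel-Stern knot surgery on $X_0$ along $\Theta_0$ with the knot $K_k$. That is, $X_k=E(1)_{K_k}\#^{h-10}\CPbar$.
\item The surfaces $F_k$ are all topologically isotopic to the same unknotted $\#^h\RP^2$.
\item The bridge numbers $b(F_k)$ are bounded.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Consider the double cover of $D\times I$ branched along $\tau_k$. Over the knotted tube it is an annulus times $I$. Over the rest it is two copies of the exterior of $J_k$, attached along meridional annuli. So it is the exterior $Y_k$ of $K_k$. A meridian of $\Theta_0$ bounds a surface in $Y_k$, made of a rectangle over the tube and a Seifert surface in each copy of the exterior of $J_k$. Thus $X_k$ is obtained by replacing a neighborhood of $\Theta_0$ with $S^1\times Y_k$ so that the longitude of $K_k$ is a meridian of $\Theta_0$. This is knot surgery \cite{FS}.

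(ii) We first show that $X_0-(X_\R\cup\Theta_0)$ is simply connected. An exceptional sphere meets $\Theta_0$ once, so $X_0-\Theta_0$ is simply connected. The surface $X_\R-\Theta_0$ is connected: $\RP^2-C$ has two components, and blowing up a point of the oval joins them. So the group in question is normally generated by one meridian of $X_\R$. Since $h\geq11$, some exceptional sphere misses $\Theta_0$. A neighborhood of it is equivariantly a punctured $\CPbar$. The meridian is null-homotopic there, because $\CP^2-\RP^2$ deformation retracts onto a conic.

The complement of the branch locus in $X_k$ is the union of this simply connected space and $S^1\times(Y_k-\text{two arcs})$. The group of the second piece is normally generated by the $S^1$ factor, the meridians of the arcs, and the meridian of $K_k$. All of these come from the common boundary, which is connected. So the union is simply connected, and $\pi_1(S^4-F_k)\cong\Z/2$.

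The surface $F_k$ is homeomorphic to $\#^h\RP^2$. Its normal Euler number $e$ is $-2\sigma(X_k)$, so $e$ is independent of $k$ and $|e|=2h-4$. By \cite{COP}, a surface of nonorientable genus $h$ with group $\Z/2$ and $|e|\neq2h$ is topologically isotopic to the unknotted surface with the same $h$ and $e$.

(iii) Draw the knotted tube by closing two of the three strands of $(\sigma_1\sigma_2^{-1})^k$. The writhe is zero, so the zero framing is the blackboard framing. Hence $\tau_k$ is obtained from $\tau_1$ by inserting a braid in a fixed box with six strands, and Lemma \ref{lem:braid} applies.
\end{proof}

\section{Kirby-Thompson invariants}\label{sec:KT}

Let $\Sigma$ be a sphere with $2b\geq4$ punctures. The vertices of the \textbf{pants complex} $\Pcal(\Sigma)$ are the pants decompositions of $\Sigma$. Two are joined by an edge if one is obtained from the other by replacing a curve with a curve that meets it twice. Write $d$ for the distance in this graph. A \textbf{c-disk} for a trivial tangle $(B,T)$ is a properly embedded disk with essential boundary that meets $T$ transversely at most once. The \textbf{disk set} $\Pcal_c(T)$ consists of the pants decompositions all of whose curves bound c-disks.

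\begin{definition}[\cite{BCTT}]
Let $\Tcal$ be a bridge trisection with $b(\Tcal)\geq2$. A pair $(P_i',P_{i+1})\in\Pcal_c(T_i)\times\Pcal_c(T_{i+1})$ is an \textbf{efficient defining pair} if it realizes the distance between these two sets. The number $\Lcal(\Tcal)$ is the minimum of
\[
d(P_1,P_1')+d(P_2,P_2')+d(P_3,P_3')
\]
over all choices of three efficient defining pairs. If $b(\Tcal)=1$, set $\Lcal(\Tcal)=0$. The invariant $\Lcal(F)$ is the least $\Lcal(\Tcal)$ among bridge trisections of $F$ with $b(\Tcal)=b(F)$.
\end{definition}

By \cite[Lemma 5.6]{BCTT}, an efficient defining pair has distance $b(\Tcal)-c$, where $c$ is the number of components of the unlink formed by its two tangles. So there is a path of length at most $\Lcal(\Tcal)+2b(\Tcal)$ that starts in $\Pcal_c(T_1)$, passes through $\Pcal_c(T_2)$, and ends in $\Pcal_c(T_3)$. This is all we will use about $\Lcal$.

\begin{lemma}\label{lem:determine}
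Let $(B,T)$ and $(B',T')$ be trivial tangles with boundary $\Sigma$. If their disk sets share a vertex $P$, then the identity of $\Sigma$ extends to a diffeomorphism $(B,T)\to(B',T')$.
\end{lemma}
\begin{proof}
A c-disk meets the tangle exactly when its boundary encloses an odd number of punctures. By an innermost circle argument, the curves of $P$ bound disjoint c-disks in each tangle. Extend the identity over these disks, matching the intersection points. The disks cut each tangle into balls, one for each pair of pants. The boundary of such a ball meets the tangle in at most three points, so the ball contains at most one arc. This arc is unknotted, since a trivial tangle has no local knots. So the map extends over each ball.
\end{proof}

A \textbf{multitwist} about $Q$ is a product of powers of Dehn twists about the curves of $Q$.

\begin{lemma}\label{lem:paths}
Let $\Tcal_j$ be a sequence of bridge trisections with $b(\Tcal_j)\geq2$ and with $b(\Tcal_j)$ and $\Lcal(\Tcal_j)$ bounded. After passing to a subsequence, we can identify all the bridge spheres with one sphere $\Sigma$ so that the following holds. There are pants decompositions $Q_0,\dots,Q_m$ and an index $a$, independent of $j$, and multitwists $\phi_i^j$ about $Q_i$, such that $\phi^j_0\cdots\phi^j_{i-1}(Q_i)$ lies in the first, second, and third disk set of $\Tcal_j$ for $i=0$, $a$, and $m$, respectively.
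\end{lemma}
\begin{proof}
For each $j$ take a path $P_0,\dots,P_m$ of bounded length as above, with $P_a$ in the second disk set. There are finitely many pants decompositions up to diffeomorphism, so we may assume that $Q_0=P_0$ lies in a fixed finite set.

In a four-holed sphere, the curves that meet a curve $x$ twice form two orbits under the Dehn twist about $x$. So the neighbors of any vertex $Q$ form finitely many orbits under multitwists about $Q$. Fix representatives of these orbits for every $Q$. If $P_i=\phi_0\cdots\phi_{i-1}(Q_i)$, then $(\phi_0\cdots\phi_{i-1})^{-1}(P_{i+1})$ is a neighbor of $Q_i$. So it equals $\phi_i(Q_{i+1})$ for a multitwist $\phi_i$ about $Q_i$ and one of the representatives $Q_{i+1}$. There are finitely many possibilities for $b(\Tcal_j)$, $m$, $a$, and $Q_0,\dots,Q_m$, so one of them occurs infinitely often.
\end{proof}

\section{Twisting along tori}\label{sec:twisting}

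This section proves Theorem \ref{thm:finite}. Lemma \ref{lem:paths} shows that neighborhoods of the spines differ by twisting along annuli. The boundaries of these neighborhoods are unlinks, and Lemma \ref{lem:filling} shows that this forces large twists to cancel in the boundary. We use the cancellation to close the annuli up into tori.

\subsection*{Long Dehn fillings}

A sequence of slopes $s^j$ on a torus \textbf{tends to} a slope $\lambda$ if $s^j\neq\lambda$ for all $j$ and $s^j\to\lambda$ in the projectivization of $H_1(T^2;\R)$. The lengths of the $s^j$ then go to infinity. So for any slopes $t^j$, possibly constant,
\begin{equation}\label{eq:slopes}
|s^j\cdot t^j|\to\infty\quad\text{if the $t^j$ converge projectively to a point other than $\lambda$.}
\end{equation}
The next lemma is close in spirit to Gordon's work on links with a common complement \cite{Gordon}.

\begin{lemma}\label{lem:filling}
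Let $Y$ be a compact, connected, orientable 3-manifold whose boundary is a union of tori, each with a marked slope. Let $\partial_1,\dots,\partial_p$, with $p\geq1$, be some of these tori, and let $\lambda_i$ be the marked slope on $\partial_i$. Let $Y^j$ be the result of filling each $\partial_i$ along a slope $s_i^j$, where $s_i^j$ tends to $\lambda_i$. Suppose that for all $j$,
\begin{enumerate}[(a)]
\item $\pi_1(Y^j)$ is free, and
\item each component of $\partial Y^j$ has a slope that is null-homotopic in $Y^j$ and meets the marked slope once.
\end{enumerate}
Then some $\lambda_i$ bounds a disk in $Y$, or cobounds an annulus with the marked slope of a different boundary torus.
\end{lemma}
\begin{proof}
Conditions (a) and (b) pass to connected summands, and a disk or annulus in a summand gives one in $Y$. Replacing $Y$ by the prime summand containing $\partial_1$, we may assume that $Y$ is irreducible.

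Suppose $Y$ is a solid torus, or is $T^2\times I$ with both tori filled. Then $Y^j$ is a union of two solid tori, whose meridians meet at most once by (a). If $Y$ is $T^2\times I$ with one torus filled, then $s_1^j$ meets the other marked slope once by (b). In each case \eqref{eq:slopes} gives the disk or annulus.

Otherwise $\partial Y$ is incompressible. By the torus decomposition and Thurston's hyperbolization theorem, $Y$ splits along incompressible tori into hyperbolic and Seifert fibered pieces, none of which is a solid torus or $T^2\times I$. We induct on the number of pieces. Suppose there is no annulus as in the statement. Fix a fibration of each Seifert piece. For a piece $S$, let $S^j$ be its filling along those $\partial_i$ that it contains, and discard finitely many $j$. If $S$ is hyperbolic, then so is $S^j$, by the hyperbolic Dehn filling theorem \cite{Thurston}. If $S$ is Seifert fibered with fiber $f$, then $s_i^j\neq f$, so the fibration extends over $S^j$. When $\lambda_i\neq f$, the core of the filling has multiplicity $|s_i^j\cdot f|\to\infty$.

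\medskip\noindent\textbf{Claim.} For some Seifert piece $S$ and infinitely many $j$, the manifold $S^j$ is a solid torus, $S^3$, or $S^1\times S^2$.

Fix $j$ and suppose that no $S^j$ is a solid torus. Then every $S^j$ has $\pi_1$-injective boundary, so each of these boundary tori is $\pi_1$-injective in $Y^j$. By (a) there are no such tori. So $Y$ is a single piece and $Y^j$ is closed. A closed manifold with free fundamental group is not hyperbolic, and if it is Seifert fibered then it is $S^3$ or $S^1\times S^2$. This proves the claim.

\medskip
Pass to these values of $j$. By the classification of Seifert fibrations \cite[Chapter 2]{Hatcher}, the base of $S^j$ is a disk with at most one cone point or a sphere with at most two. In the second case the Euler number has absolute value at most one. Suppose no $\partial_i\subset S$ has $\lambda_i=f$. Then each filling contributes a cone point for large $j$, so the base of $S$ is a sphere with at most two holes and cone points in total. This makes $S$ a solid torus or $T^2\times I$, which it is not. If two of the $\partial_i\subset S$ had $\lambda_i=f$, a vertical annulus would join them. So exactly one does, say $\partial_1$.

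The base of $S$ is planar. Orient the fibers, and choose on each boundary torus a curve $q_i$ with $q_i\cdot f=1$. Then $\sum q_i=ef$ in $H_1(S;\mathbb Q)$ for some rational $e$. Write $s_i^j$ as a multiple of $q_i+r_i^jf$, and put $e^j=e+\sum_i r_i^j$, summing over the filled tori of $S$. We have $|r_1^j|\to\infty$, while the other $r_i^j$ converge. So $|e^j|\to\infty$. If $S^j$ were closed, its Euler number would be $\pm e^j$, which is impossible. So $S^j$ is a solid torus. Call its boundary $\partial_0$. Its meridian $m^j$ is a multiple of $q_0-e^jf$, and so $m^j$ tends to $f$.

If $\partial_0\subset\partial Y$, then (b) and \eqref{eq:slopes} show that its marked slope is $f$, and a vertical annulus joins this slope to $\lambda_1$. Otherwise remove $S$ from $Y$, mark the slope $f$ on $\partial_0$, and fill $\partial_0$ along $m^j$. The filled manifolds are still the $Y^j$, and there are fewer pieces. The new manifold has incompressible boundary, so induction gives an annulus. If this annulus has a boundary curve on $\partial_0$, extend it to $\lambda_1$ by a vertical annulus in $S$. In every case we have a contradiction.
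\end{proof}

\subsection*{Fibered regions}

Let $G$ be a properly embedded surface in a compact, connected, oriented 4-manifold $W$, and put $L=\partial G$. A \textbf{fibered region} is a codimension zero submanifold $U\subset W-G$ with a circle bundle projection $\pi\colon U\to\Bcal$. We require that $\Bcal$ is a disjoint union of 3-dimensional handlebodies, orientable or not, and that $U\cap\partial W=\pi^{-1}(D)$ for a union $D$ of disjoint disks in $\partial\Bcal$. The components of $\pi^{-1}(D)$ are solid tori, which we call \textbf{ends}. Each component of $U$ has connected frontier, so $W-(U\cup G)$ is connected.

Let $\Bcal_0$ be the closure of $\partial\Bcal-D$. Since $U$ is oriented, the orientation system of the fibers is the orientation system $\mathcal O$ of $\Bcal$. Consider the circle bundles over $\Bcal$ that have this orientation system and are identified with $U$ over $\Bcal_0$. They are classified by the difference of Euler classes, which lies in
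\[
H^2(\Bcal,\Bcal_0;\mathcal O)\cong H_1(\Bcal,D;\Z).
\]
For $z\in H_1(\Bcal,D;\Z)$, let $W_z$ be the result of replacing $U$ with the corresponding bundle. It contains $G$ and a fibered region over $\Bcal$, and $(W_z)_{z'}=W_{z+z'}$. The new bundle can be taken to equal $U$ away from any 1-cycle representing $z$. If $z$ is $n$ times an orientation-preserving embedded loop $\gamma$, then $W_z$ is the $n$-twist along the torus $\pi^{-1}(\gamma)$, suitably framed.

The \textbf{weight} of $z$ at an end is the coefficient of the corresponding disk in $\partial z\in H_0(D)$. The weights at the ends of each component of $U$ add up to zero. In $\partial W_z$, an end with meridian $\mu$, fiber $\lambda$, and weight $n$ is replaced by a solid torus with meridian $\mu\pm n\lambda$. The following two moves do not change $(W_z,G)$.
\begin{itemize}
\item \textbf{Removing an end.} If $z$ has weight zero at an end, then $z$ is represented by a cycle missing that disk. So we can push $U$ off $\partial W$ there.
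\item \textbf{Merging two ends.} Suppose fibers of two ends cobound an annulus in $\partial W-L$ whose interior misses all the ends. Add to $U$ a thin neighborhood of this annulus in $W$, fibered by circles. This adds a 1-handle to $\Bcal$ and joins the two disks into one, whose weight is the sum of the two old weights.
\end{itemize}

\begin{definition}
A \textbf{model} for a sequence of surfaces $F^j\subset S^4$ consists of $W$, $G$, $U$ as above and classes $z_j$, such that $(W_{z_j},G)$ has closure $(S^4,F^j)$ for every $j$. To \textbf{rebase} a model is to replace $W$ by $W_{z_1}$ and each $z_j$ by $z_j-z_1$. After passing to a subsequence we renumber it.
\end{definition}

\begin{lemma}\label{lem:model}
Suppose the surfaces $F^j$ have bridge trisections $\Tcal_j$ with $b(\Tcal_j)$ and $\Lcal(\Tcal_j)$ bounded. Then a subsequence has a model.
\end{lemma}
\begin{proof}
There is only one bridge trisection with one bridge, so we may assume $b(\Tcal_j)\geq2$. Apply Lemma \ref{lem:paths}, and put $\psi^j_i=\phi^j_0\cdots\phi^j_{i-1}$. By Lemma \ref{lem:determine}, the tangles of $\Tcal_j$ are three fixed tangles $(B_i,T_i)$, attached to $\Sigma$ by the identity, $\psi^j_a$, and $\psi^j_m$. Let $\Omega$ be a disk with disjoint arcs $I_1,I_2,I_3$ in its boundary. Let $(W,G)$ be the union of $(\Sigma,\text{punctures})\times\Omega$ and the three products $(B_i,T_i)\times I_i$, all attached by the identity.

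Choose disjoint chords $\alpha_0,\dots,\alpha_{m-1}$ of $\Omega$, the first $a$ cutting off $I_1$ and the others cutting off $I_3$. Order them so that they divide $\Omega$ into consecutive regions $\Omega_0,\dots,\Omega_m$, with $I_1\subset\Omega_0$, $I_2\subset\Omega_a$, and $I_3\subset\Omega_m$. Cut $W$ along each $\Sigma\times\alpha_i$ and reglue by $\phi_i^j$. Reparametrizing each $\Sigma\times\Omega_i$ by $\psi_i^j$ shows that the result is a regular neighborhood of the spine of $\Tcal_j$.

Let $U$ be a union of thin neighborhoods of the annuli $x\times\alpha_i$, for $x\in Q_i$, fibered by parallel copies of $x$. Each component of $\Bcal$ is a ball containing two disks of $D$. Regluing by the $n$-th power of the Dehn twist about $x$ changes the relative Euler class over this ball by $\pm n$. So the reglued manifold is $W_{z_j}$ for some $z_j$.
\end{proof}

\begin{proposition}\label{prop:noends}
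If a sequence of surfaces has a model, then a subsequence has a model with no ends.
\end{proposition}
\begin{proof}
A \textbf{cap} for an end is a disk in $\partial W$ that is bounded by a fiber in the boundary of that end, meets $L$ transversely at most once, and has interior disjoint from all the ends. We keep track of disjoint caps for some of the ends, starting with none. Caps survive rebasing, which changes only the interiors of the ends.

A regular neighborhood of an end together with its cap is a ball that is disjoint from $L$ or meets it in one unknotted arc. This remains true after the end is reglued with any weight. So the weights at capped ends have no effect on the diffeomorphism type of $(\partial W_z,L)$.

\medskip\noindent\textbf{Step 1: all ends can be capped.} We show how to reduce the number of uncapped ends. Pass to a subsequence on which the weight at each uncapped end is constant or tends to $\pm\infty$. If one of these weights is constant, rebase to make it zero and remove that end.

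Otherwise choose a component of $\partial W$ containing an uncapped end, and let $Y$ be the exterior in it of $L$ and the uncapped ends. Mark the meridians on the tori around $L$, and the fibers on the other tori. The meridians of the reglued ends tend to the fibers. Filling along them gives the exterior of an unlink in $S^3$, marked by its meridians. So Lemma \ref{lem:filling} gives a disk or an annulus in $Y$. We can take it to miss the balls around the capped ends, since each of these can be shrunk into a small neighborhood of a point, lying on $L$ if the ball meets $L$.

If we get an annulus between two uncapped ends, merge them. If we get a disk, it is a new cap. If we get an annulus from an end to a meridian of $L$, it forms a new cap together with a meridian disk chosen away from the other caps.

\medskip\noindent\textbf{Step 2: capped ends can be removed.} Rebase, so that $(W,G)\subset(S^4,F^1)$. The \textbf{type} of an end is the class of its fiber in $H_1(S^4-F^1;\Z/2)$. This group has a basis given by the meridians of the components of $F^1$. So two ends have the same type exactly when both caps miss $L$, or both caps meet the same component of $F^1$.

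Suppose ends $V\neq V'$ have the same type. Join their caps by a properly embedded arc $\alpha\subset W-U$, which misses $G$ in the first case and lies in $G$ in the second. The second choice is possible because $G$ is obtained from $F^1$ by removing disks. A thin neighborhood of $\alpha$ has the form $\alpha\times B^3$. It misses $G$, or meets it in $\alpha$ times the vertical diameter. We may assume that the horizontal disk of $B^3$ lies in a cap at each endpoint of $\alpha$.

Let $c\subset B^3$ be a round horizontal circle about the center. Add $\alpha\times\nu(c)$ to $U$ as a new component, fibered by the zero-framed parallels of $c$. Surgery on $c$ with coefficient $1/n$ does not change the pair $(B^3,\text{diameter})$, relative to its boundary. So adding any multiple of $[\alpha]$ to $z_j$ does not change $(W_{z_j},G)$. Merge the two new ends with $V$ and $V'$ along annuli in the caps. For each $j$, choose the multiple of $[\alpha]$ so that the merged end at $V$ has weight zero, and remove that end. The merged end at $V'$ is capped by the disk inside $c$. This reduces the number of ends by one.

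Repeat until no two ends have the same type. The ends of one component of $U$ all have the same type, so each component now has at most one end. All weights are therefore zero, and we remove the remaining ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
There are countably many pairs $(F',\mathbb T)$ up to isotopy; list them. If the theorem fails, we can choose for each $j$ a surface $F^j$ that satisfies the hypothesis and is not obtained from any of the first $j$ pairs. By Lemma \ref{lem:model} and Proposition \ref{prop:noends}, a subsequence has a model with no ends. Pass to a further subsequence on which the image of $z_j$ in $H_1(\Bcal;\Z/2)$ is constant, and rebase. Now $U\subset S^4-F^1$, and every $z_j$ lies in $2H_1(\Bcal;\Z)$.

Choose disjoint embedded loops $\gamma_1,\dots,\gamma_r$ in $\Bcal$ that generate $2H_1(\Bcal;\Z)$. They preserve orientation, so their preimages form a set $\mathbb T$ of disjoint framed tori. Since $U$ misses $\partial W$, replacing $U$ commutes with taking the closure. So every surface in the subsequence is obtained from $F^1$ by twisting along $\mathbb T$. This contradicts the choice of the sequence.
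\end{proof}

\section{Estimates for $\Lcal$-invariants}\label{sec:estimates}

Let $M$ be a compact, connected, oriented 4-manifold whose boundary is a union of 3-tori. A \textbf{filling} of $M$ is a closed oriented manifold obtained by attaching $T^2\times D^2$ to each boundary component. The tori $T^2\times\{0\}$ are its \textbf{cores}.

\begin{lemma}\label{lem:covers}
For fixed $b$, $n$, and $d$, the connected $d$-fold branched covers of the surfaces in Theorem \ref{thm:finite} are fillings of finitely many manifolds $M$.
\end{lemma}
\begin{proof}
Suppose $F$ is obtained from $F'$ by twisting along $\mathbb T$, and let $Z$ be the exterior of $\mathbb T$. Then $(S^4,F)$ is the union of $(Z,F')$ and copies of $T^2\times D^2$. A finite cover of $T^2\times D^2$ is a union of copies of $T^2\times D^2$. Since $\pi_1(Z-F')$ is finitely generated, $Z$ has finitely many $d$-fold covers branched along $F'$.
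\end{proof}

\subsection*{Exponential sums}

For a finite-dimensional real vector space $H$, let $\R[H]$ be the ring of finite sums $\sum a_ie^{h_i}$ with $a_i\in\R$ and $h_i\in H$. Its elements are analytic functions on the dual of $H$, and it has no zero divisors. A linear map $\rho\colon H\to H'$ induces a ring homomorphism $\rho_*$. For $f\neq0$, let $w(f)$ be the least number of terms in a nonzero multiple of $f$. Set $w(0)=0$.

\begin{lemma}\label{lem:w}
Let $f\in\R[H]$.
\begin{enumerate}[(i)]
\item If $g\neq0$, then $w(f)\leq w(fg)$.
\item If $\rho\colon H\to H'$ is linear, then $w(\rho_*f)\leq w(f)$.
\item If $H=\R$ and $f\neq0$, then $f$ has fewer than $w(f)$ real zeros.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate. For (ii), assume $\rho_*f\neq0$, and choose $g\neq0$ so that $fg$ has $w(f)$ terms. Some partial derivative of $g$ is nonzero at the origin, so there is a partial derivative $\partial^\alpha$ of least order with $\rho_*(\partial^\alpha g)\neq0$. By the Leibniz rule,
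\[
\rho_*\partial^\alpha(fg)=\rho_*f\cdot\rho_*(\partial^\alpha g).
\]
This is a nonzero multiple of $\rho_*f$. It has at most $w(f)$ terms, because neither $\partial^\alpha$ nor $\rho_*$ increases the number of terms. Part (iii) is Descartes's rule: by Rolle's theorem and induction, a nonzero sum of $N$ real exponentials has fewer than $N$ real zeros.
\end{proof}

\subsection*{Seiberg-Witten invariants of fillings}

\textbf{Notation.} Let $X$ be closed, connected, and oriented, with $b_1(X)=0$. We identify $H^2$ with $H_2$. If $b^+>1$, then $\SW_X=\sum\mathrm{sw}(\mathfrak s)e^{c_1(\mathfrak s)}$ is an element of $\R[H_2(X;\R)]$, defined up to sign. A torus $\Theta\subset X$ with trivial normal bundle is \textbf{essential} if its class in $H_2(X;\R)$ is nonzero. If $b^+=1$, an oriented essential torus selects a chamber. We write $\SW_{X,\Theta}$ for the series of invariants in this chamber, summed over the $\mathfrak s$ with $c_1(\mathfrak s)\cdot\Theta=0$. This is $\SW^-_{X,\Theta}$ in \cite[Section 5]{FS}. If $b^+>1$, put $\SW_{X,\Theta}=\SW_X$.

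Let $Z$ be the exterior of an essential torus $\Theta$, let $R$ be the exterior of a regular fiber in $E(1)$, and let $X^\sharp=Z\cup R$ be the fiber sum. The manifold $R$ is simply connected, and every orientation-preserving diffeomorphism of $\partial R$ extends over $R$ \cite[Theorem 8.3.11]{GS}. So $X^\sharp$ does not depend on the gluing. Its fundamental group is a quotient of $\pi_1(X)$, and fiber summing adds $12$ to the Euler characteristic and $-8$ to the signature. Hence $b_1(X^\sharp)=0$ and $b^+(X^\sharp)=b^+(X)+2$.

We use Taubes's product formula \cite[Theorems 1.1 and 2.7]{Taubes} for the two splittings $X=Z\cup(T^2\times D^2)$ and $X^\sharp=Z\cup R$. See also the section on gluing in \cite{FSlectures}, which covers the case $b^+=1$. The relative invariants of $T^2\times D^2$ and $R$ are $\pm\sum_{i\geq0}e^{(2i+1)\Theta}$ and $\pm1$, so the formula reads as follows.

\begin{theorem}[Taubes]\label{thm:Taubes}
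Suppose $b^+(X)\geq1$. There is a formal series in classes of $H_2(Z)$ whose images under the inclusions of $Z$ in $X$ and in $X^\sharp$ are $\pm(e^{-\Theta}-e^{\Theta})\,\SW_{X,\Theta}$ and $\pm\SW_{X^\sharp}$, respectively.
\end{theorem}

Since $H_3(X^\sharp,Z)\cong H^1(R)=0$, the map $H_2(Z;\R)\to H_2(X^\sharp;\R)$ is injective. So the map $H_2(Z;\R)\to H_2(X;\R)$ extends to a linear map $\rho$ on $H_2(X^\sharp;\R)$. Theorem \ref{thm:Taubes} then says that $(e^{-\Theta}-e^\Theta)\,\SW_{X,\Theta}=\pm\rho_*\SW_{X^\sharp}$. In particular this is a finite sum, and Lemma \ref{lem:w}(ii) gives
\begin{equation}\label{eq:sum}
w\big((e^{-\Theta}-e^\Theta)\,\SW_{X,\Theta}\big)\leq w(\SW_{X^\sharp}).
\end{equation}

\begin{proposition}\label{prop:fillings}
For each $M$ there is an integer $N$ such that the following hold for every filling $X$ of $M$ with $b_1(X)=0$.
\begin{enumerate}[(i)]
\item If $b^+(X)>1$, then $w(\SW_X)\leq N$.
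\item If $b^+(X)=1$, then either $X$ contains a connected oriented surface of positive square and genus at most $N$, or $X$ contains an essential torus $\Theta$ such that, for either orientation, $w\big((e^{-\Theta}-e^\Theta)\,\SW_{X,\Theta}\big)\leq N$.
\end{enumerate}
\end{proposition}
\begin{proof}
We induct on the number of components of $\partial M$. The first case below includes $\partial M=\emptyset$.

\medskip\noindent\textbf{Case 1.} No core is essential. Then every class in $H_2(X;\R)$ has zero intersection with the cores, so $H_2(M;\R)\to H_2(X;\R)$ is onto. Since $b^+(X)\geq1$, the classes of positive square form a nonempty open cone in $H_2(M;\R)$. So there are connected oriented surfaces $S_1,\dots,S_r\subset M$, of positive square and of genera $g_i\geq1$, that span $H_2(M;\R)$. We choose them once, independently of $X$. This gives (ii).

If $b^+(X)>1$, the adjunction inequality \cite{KM,MST} gives $|\kappa\cdot S_i|\leq2g_i-2$ for every basic class $\kappa$. The integers $\kappa\cdot S_i$ determine $\kappa$ in real homology. So $\SW_X$ has at most $\prod(4g_i-3)$ terms.

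\medskip\noindent\textbf{Case 2.} Some core $\Theta$ is essential. Let $M'$ be the result of gluing $R$ to the corresponding component of $\partial M$. It depends only on $M$ and that component, and it has fewer boundary components than $M$. The manifold $X^\sharp$ is a filling of $M'$ with $b_1=0$ and $b^+>1$. By induction, $w(\SW_{X^\sharp})$ is bounded independently of $X$. Now \eqref{eq:sum} gives (ii), and together with Lemma \ref{lem:w}(i) it gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SW}]
By Lemma \ref{lem:covers} and Proposition \ref{prop:fillings}(i), we have $w(\SW_X)\leq N$ for some $N$ depending only on $b$, $n$, and $d$. The restriction of $\SW_X$ to the line spanned by $\xi$ is $\rho_*\SW_X$, where $\rho$ is intersection with $\xi$. Apply parts (ii) and (iii) of Lemma \ref{lem:w}.
\end{proof}

\subsection*{$\Lcal$-invariants of the surfaces $F_k$}

\begin{proposition}\label{prop:Xk}
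No manifold $M$ has infinitely many of the $X_k$ among its fillings.
\end{proposition}
\begin{proof}
Let $k\geq4$. The manifold $X_k$ is simply connected with $b^+=1$. Since $K_k$ is fibered of genus $2k-2$, it has a symplectic form $\omega$ with $\omega\cdot\Theta_0>0$ and canonical class
\[
\kappa=(4k-5)\Theta_0+\epsilon_1+\dots+\epsilon_{h-10}
\]
(see \cite[Section 1]{FS}). Li and Liu proved that in a symplectic 4-manifold with $b^+=1$, every connected oriented surface $S$ with $S^2\geq0$ and $\omega\cdot S>0$ satisfies $2g(S)-2\geq S^2+\kappa\cdot S$ \cite[Theorem E]{LiLiu}.

Let $S\subset X_k$ be connected and orientable, with $S^2\geq0$ and $[S]\neq0$. Orient it so that its class lies in the closed forward cone, which contains $\omega$ and $\Theta_0$. Then $\omega\cdot S>0$ and $\Theta_0\cdot S\geq0$, and the second number is zero only if $[S]$ is a multiple of $\Theta_0$. The reflections in the classes $\epsilon_l$ are realized by diffeomorphisms. They fix $\Theta_0$ and so preserve the cone. We may therefore assume that $\epsilon_l\cdot S\geq0$ for all $l$, which gives
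\[
2g(S)-2\geq S^2+(4k-5)\,\Theta_0\cdot S.
\]
It follows that every surface of positive square has genus at least $2k-1$. It also follows that every essential torus $\Theta$, suitably oriented, has class $m\Theta_0$ for some integer $m\geq1$.

Such a torus selects the same chamber, and has the same orthogonal complement, as $\Theta_0$. The knot surgery formula for $b^+=1$ \cite[Section 5]{FS} and the blow-up formula give
\[
\SW_{X_k,\Theta}=\SW_{X_k,\Theta_0}=\pm\Delta_{K_k}(e^{2\Theta_0})\prod_l(e^{\epsilon_l}+e^{-\epsilon_l})\sum_{i\geq0}e^{(2i+1)\Theta_0}.
\]
Multiply by $e^{-\Theta}-e^\Theta$, and apply a linear map $H_2(X_k;\R)\to\R$ that sends $\Theta_0$ to $1$ and each $\epsilon_l$ to $0$. The result is the nonzero function
\[
x\mapsto\pm2^{h-10}\,\Delta_{K_k}(e^{2x})\sum_{i=0}^{m-1}e^{(2i+1-m)x}.
\]
By Lemma \ref{lem:knots} it has at least $k/3-1$ real zeros. So by Lemma \ref{lem:w},
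\[
w\big((e^{-\Theta}-e^\Theta)\,\SW_{X_k,\Theta}\big)>k/3-1.
\]
For any fixed $N$, both alternatives in Proposition \ref{prop:fillings}(ii) therefore fail when $k$ is large.
\end{proof}

\begin{theorem}\label{thm:unbounded}
For any $b$ and $n$, only finitely many of the surfaces $F_k$ have a bridge trisection with $b(\Tcal)\leq b$ and $\Lcal(\Tcal)\leq n$. In particular, $\Lcal(F_k)\to\infty$.
\end{theorem}
\begin{proof}
The first statement follows from Lemma \ref{lem:covers}, with $d=2$, and Proposition \ref{prop:Xk}. The second follows from the first because the numbers $b(F_k)$ are bounded, by Proposition \ref{prop:family}(iii).
\end{proof}

\section{Results for closed 4-manifolds}\label{sec:closed}

A pants invariant $\Lcal_3^{\Pcal}$ for trisections of closed oriented 4-manifolds is defined in \cite{ABG}. The definition is the one in Section \ref{sec:KT}, with $\Sigma$ closed of genus $g$ and with the three handlebodies in place of the tangles. The pants complex now also has edges that replace a curve by one meeting it once. The invariant of a manifold is the minimum over its trisections of least genus.

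Baykur and Sunukjian showed that any two homeomorphic simply connected closed 4-manifolds are related by torus surgeries \cite{BS}. The content of part (i) below is that the tori come from a finite list.

\begin{theorem}\label{thm:closed}
The following hold.
\begin{enumerate}[(i)]
\item Fix $g$ and $n$. There are finitely many closed 4-manifolds, each with a finite set of disjoint framed tori, such that every closed oriented 4-manifold with a trisection of genus at most $g$ and $\Lcal_3^{\Pcal}\leq n$ is obtained from one of them by twisting along its tori.
\item For every $m\geq10$, there is a sequence of smooth structures on $\CP^2\#^m\CPbar$ that all have the same trisection genus and whose $\Lcal_3^{\Pcal}$-invariants tend to infinity.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) There are finitely many trisections of genus at most one, so assume the genus is at least two. We repeat Sections \ref{sec:KT} and \ref{sec:twisting} with $G=\emptyset$. Efficient defining pairs have distance at most $g$ \cite{ABG}, so there is again a path of bounded length through the three disk sets. Lemma \ref{lem:determine} holds because disks bounded by a pants decomposition cut a handlebody into balls. Lemma \ref{lem:paths} holds because, in a one-holed torus, the curves meeting $x$ once form a single orbit under the Dehn twist about $x$.

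The boundary components of $W_{z_j}$ are now connected sums of copies of $S^1\times S^2$. The closure is formed by attaching 4-dimensional 1-handlebodies, and it is unique by \cite{LP}. These boundary components have free fundamental groups, so Lemma \ref{lem:filling} applies in Step 1 of Proposition \ref{prop:noends}. In Step 2 all caps miss $L=\emptyset$, so any two ends can be joined, and the last end has weight zero. The rest of the proof is unchanged.

(ii) Take $h=m+1$. The manifolds $X_k$ are homeomorphic to $\CP^2\#^m\CPbar$ by Proposition \ref{prop:family}. A bridge trisection with $b$ bridges lifts to a trisection of genus $b-1$ of the double branched cover \cite{MZ}. So the $X_k$ have bounded trisection genus, and a subsequence has constant genus. If infinitely many of them had $\Lcal_3^{\Pcal}\leq n$, then by (i) infinitely many would be fillings of one manifold. This contradicts Proposition \ref{prop:Xk}.
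\end{proof}

An edge of the dual curve complex can replace a curve by any other curve in the same four-holed sphere. Lemma \ref{lem:paths} fails for such edges, so the following remains open.

\begin{question}
Is the invariant $\Lcal^*$ of \cite{APZ} unbounded on some family of topologically isotopic surfaces with a fixed bridge number?
\end{question}

\end{document}
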